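# The stress is the strain: a short proof of the Connelly–Zhang rigidity criterion for circle packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Zhang characterised the infinitesimal rigidity of a circle packing with one-sided constraints on its radii by the existence of an equilibrium stress with prescribed signs. They obtain the stress from Farkas' lemma. We obtain it directly, as the strain of the velocity that changes the constrained radii most per unit of strain. The proof takes one maximum on a compact set and one derivative. It uses no theorem of the alternative, separation theorem, closedness lemma or induction. It also identifies the certifying stress of least norm, and with one more step it proves their second-order duality theorem.

## 1. The theorem

Let $G=(V,E)$ be a finite graph. A *packing* of $G$ consists of centres $p_i\in\mathbb R^2$ and radii $r_i>0$ with $|p_i-p_j|=r_i+r_j$ for all $ij\in E$. The disks are partitioned as
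$$V=V^+\sqcup V^-\sqcup V^=\sqcup V^0 .$$
These are the disks that may only grow, may only shrink, have fixed radius, and are free. Write $V^\pm=V^+\cup V^-$. All norms are Euclidean.

A *velocity* $u=(v_i,s_i)_{i\in V}$ assigns a rate of change $v_i\in\mathbb R^2$ to each centre and $s_i\in\mathbb R$ to each radius. It is *admissible* if
$$s_i\ge0\ \text{ on }V^+,\qquad s_i\le 0\ \text{ on }V^-,\qquad s_i=0\ \text{ on }V^= .$$
Let $C$ be the set of admissible velocities. The *strain* $Ru\in\mathbb R^E$ measures the first-order failure of $u$ to preserve the tangencies:
$$(Ru)_{ij}=(p_i-p_j)\cdot(v_i-v_j)-(r_i+r_j)(s_i+s_j).$$

A *proper infinitesimal flex* is an admissible velocity with zero strain. The *trivial* flexes are the velocities of rigid motions. They form a linear subspace $T$, and they have zero strain and all $s_i=0$. The packing is *infinitesimally rigid* if every proper infinitesimal flex is trivial, that is, if $C\cap\ker R=T$.

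A *stress* is a vector $\omega\in\mathbb R^E$. Its *net force* and *radial force sum* at disk $i$ are
$$F_i=\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j),\qquad \omega_i=\sum_{j:\,ij\in E}\omega_{ij}(r_i+r_j).$$
It is an *equilibrium stress* if every $F_i$ is zero. Collecting terms disk by disk gives, for every stress and every velocity,
$$\omega\cdot Ru=\sum_{i\in V}F_i\cdot v_i-\sum_{i\in V}\omega_is_i. \tag{1}$$

**Theorem 1** (Connelly–Zhang [5, Theorem 3.11]). *A packing is infinitesimally rigid if and only if both of the following hold.*

*(a) It is infinitesimally rigid when the radii in $V^+\cup V^-\cup V^=$ are all fixed.*

*(b) Some equilibrium stress has $\omega_i>0$ on $V^-$, $\omega_i<0$ on $V^+$, and $\omega_i=0$ on $V^0$.*

## 2. The proof

**Sufficiency.** This is the usual argument, as in [5, 9]. Let $\omega$ be as in (b), and let $u$ be a proper infinitesimal flex. By (1),
$$0=\omega\cdot Ru=\sum_{i\in V^\pm}|\omega_i|\,|s_i|.$$
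So $s_i=0$ on $V^\pm$, and $u$ is trivial by (a).

**Necessity.** Suppose the packing is infinitesimally rigid. Then (a) is immediate. If $V^\pm$ is empty, $\omega=0$ satisfies (b). Otherwise $C\ne T$, and we consider the linear function
$$\ell(u)=\sum_{i\in V^+}s_i-\sum_{i\in V^-}s_i .$$

*Step 1: maximise.* Rigidity says that the denominator of
$$\frac{\ell(u)}{|Ru|}$$
never vanishes on $C\setminus T$. The ratio is unchanged by adding a trivial flex to $u$ or multiplying $u$ by a positive number, and both operations preserve $C\setminus T$. So it takes all its values on the compact set of admissible unit vectors orthogonal to $T$. Being continuous, it attains a maximum $M$, at some $u^*\in C$ that we rescale so that $|Ru^*|=1$. Put
$$\boxed{\ \omega=M\,Ru^*.\ }$$

*Step 2: differentiate.* If $u\in C$ and $t\ge0$, then $u^*+tu\in C$, so
$$\ell(u^*+tu)\le M\,|Ru^*+tRu|.$$
(Both sides are zero if $u^*+tu\in T$.) Equality holds at $t=0$. Comparing right derivatives there gives
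$$\ell(u)\le\omega\cdot Ru\qquad\text{for all }u\in C. \tag{2}$$

*Step 3: read off the signs.* Apply (2) to velocities with only one nonzero entry, and evaluate the right side by (1).

| Disk | Entry | Inequality (2) | Conclusion |
|---|---|---|---|
| any $i$ | $v_i=-F_i$ | $0\le -F_i\cdot F_i$ | $F_i=0$ |
| $i\in V^0$ | $s_i=\pm1$ | $0\le\mp\omega_i$ | $\omega_i=0$ |
| $i\in V^+$ | $s_i=1$ | $1\le-\omega_i$ | $\omega_i\le-1$ |
| $i\in V^-$ | $s_i=-1$ | $1\le\omega_i$ | $\omega_i\ge1$ |

This is (b). ∎

The proof uses neither planarity nor genericity, and it applies verbatim to balls in $\mathbb R^d$.

## 3. Earlier proofs, and what is new

Theorem 1 is the analogue for packings of the Roth–Whiteley theorem on tensegrities [9]. The difficulty in both theorems is to produce the stress. I know of the following ways to do so.

1. **Farkas' lemma.** This is the proof in [5], and the only one I know that was written for Theorem 1 itself. It encodes the constraints in a six-block matrix, splitting each equation into two inequalities. It then cites Farkas' lemma and reassembles a stress from the nonnegative multipliers. The existence argument lies inside the cited lemma. The usual proofs of that lemma need either separation together with the closedness of finitely generated cones, or an induction, or a terminating algorithm such as that of Dax [6].

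2. **Dual cones.** This is the route of Roth and Whiteley. Power [8, §1] gives a streamlined version. It passes through a separation lemma, the identity $K^{**}=K$ for a finitely generated cone $K$, a dual cone lemma, and a dichotomy lemma. It finds one stress for each member and adds them.

3. **Stiemke's theorem.** The most economical general tool is Stiemke's theorem [11]: a subspace of $\mathbb R^k$ containing no nonzero nonnegative vector is orthogonal to a strictly positive vector. One applies it to the signed radius changes of flexes, and then lifts the resulting vector to a stress by linear duality. Stiemke's own proof is a two-case induction with a row reduction and a perturbation; see von Stengel [10, Theorem 3]. The familiar short analytic proofs minimise a sum of exponentials (see [2, §2.2]) or the distance between a simplex and a subspace. Each needs an argument that an infimum over an unbounded set is attained.

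**What is new** is the proof of necessity in Section 2, which I have not seen for packings or for tensegrities. It does not translate the problem into a general theorem of the alternative and back. It works with the given velocities and strains, defines the stress by a formula, and obtains equilibrium and all the strict signs from the single inequality (2). The only existence theorem it invokes is that a continuous function on a compact set has a maximum.

The saving comes from using the whole hypothesis. The three routes above use only that $\ell$ vanishes on the proper flexes. Rigidity also says that the proper flexes form a *linear subspace*. Factoring out this subspace leaves a ratio with no singularities on a compact set.

Without that fact, a further argument using polyhedrality is needed. For example, take
$$C=\{(x,y,z): x,z\ge0,\ y^2\le xz\},\qquad R(x,y,z)=x,\qquad \ell(x,y,z)=y .$$
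Here $\ell$ vanishes on the ray $C\cap\ker R$, but the points $(t^2,t,1)$ with $t\downarrow0$ show that no $\omega$ satisfies (2). Any proof of Farkas' lemma must rule out this behaviour for polyhedral cones. Steps 1 and 2 never use polyhedrality, so they avoid that part of the work.

**Credit for the ingredients.** Maximising a homogeneous ratio and differentiating is Rayleigh's classical device for eigenvalues. Obtaining stresses from an extremal problem goes back at least to Connelly [3]. The existence of a vector satisfying (2) is a standard consequence of conic duality. So is the relation between best constants and least-norm solutions in Corollary 2 below; Pouchol, Trélat and Zhang [7] give a recent general treatment by Fenchel–Rockafellar duality. None of these results is assumed here.

## 4. The stress obtained is the smallest one

Call an equilibrium stress $\eta$ *normalised* if $\eta_i\ge1$ on $V^-$, $\eta_i\le-1$ on $V^+$, and $\eta_i=0$ on $V^0$. Every stress satisfying (b) has a normalised positive multiple.

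**Corollary 2.** *For an infinitesimally rigid packing with $V^\pm\neq\emptyset$,*
$$\min_{\eta\ \mathrm{normalised}}|\eta|\;=\;\max_{u\in C\setminus T}\frac{\sum_{i\in V^\pm}|s_i|}{|Ru|},$$
*and the stress $\omega$ of Section 2 is the unique minimiser.*

**Proof.** The right side is $M>0$. The stress $\omega$ has norm $M$ and is normalised by Step 3. For any normalised $\eta$, identity (1) and Cauchy–Schwarz give
$$M=\ell(u^*)\le\eta\cdot Ru^*\le|\eta|.$$
If $|\eta|=M$, equality in Cauchy–Schwarz forces $\eta=M\,Ru^*$. ∎

**Example.** The 4-flower of [5] has four unit disks in $V^-$ centred at $(\pm1,\pm1)$, around a disk in $V^+$ of radius $\sqrt2-1$. Leave the central disk unchanged, and give each outer disk the velocity $v_i=-(8+\sqrt2)p_i$, $s_i=-10$. The strain is $c=8-4\sqrt2$ on each rim edge and $-2c$ on each spoke. Read as a stress, this vector is in equilibrium. Its radial force sums are $(4-2\sqrt2)c>0$ on the outer disks and $-8\sqrt2\,c<0$ on the central disk, as (b) requires.

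## 5. The second-order theorem

The other main result of [5] is modelled on work of Connelly and Whiteley [4]. It is proved in [5] from a second version of Farkas' lemma. We derive it from Steps 1 and 2, which used only the hypotheses of the following statement and therefore prove it.

> $(\ast)$ Let $R$ be a linear map between finite-dimensional Euclidean spaces, and let $C$ be a closed convex cone in its domain. Suppose that $T=C\cap\ker R$ is a linear subspace different from $C$, and that $\ell$ is a linear function vanishing on $T$. Then some $\omega$ satisfies $\ell(u)\le\omega\cdot Ru$ for all $u\in C$.

Fix a proper infinitesimal flex $u'=(v_i',s_i')$ of an arbitrary packing. Move every disk of $V^\pm$ with $s_i'\neq0$ into $V^0$. *For the rest of this section, $V^+$, $V^-$, $V^\pm$, $V^0$ and $C$ refer to this modified partition.* Define $q\in\mathbb R^E$ by
$$q_{ij}=|v_i'-v_j'|^2-(s_i'+s_j')^2 .$$
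The flex $u'$ is *extendable* if $Ru+q=0$ for some $u\in C$. An equilibrium stress $\omega$ *blocks* $u'$ if
$$\omega_i\ge0\ \text{ on }V^-,\qquad \omega_i\le0\ \text{ on }V^+,\qquad \omega_i=0\ \text{ on }V^0,\qquad \omega\cdot q>0 .$$

**Theorem 3** (Connelly–Zhang [5, Theorem 6.5]). *Either $u'$ is extendable or some equilibrium stress blocks it, but not both.*

**Proof.** If $\omega$ blocks $u'$, then (1) gives $\omega\cdot(Ru+q)>0$ for every $u\in C$. So $u'$ is not extendable.

Conversely, suppose $u'$ is not extendable. We first drop the sign conditions that a flex can satisfy strictly, a standard device also used in [1, 10]. Let $J$ be the set of disks in $V^\pm$ whose radius is changed by some element of $C\cap\ker R$. Choose one such element for each disk of $J$, and let $z$ be their sum, with $z=0$ if $J$ is empty. The sign conditions prevent cancellation, so $z\in C\cap\ker R$ changes every radius in $J$ and none in $V^\pm\setminus J$.

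Let $D\supseteq C$ be the cone obtained by dropping the sign conditions on $J$. For each $u\in D$, we have $u+Nz\in C$ for all large $N$.

Suppose $Ru+\tau q=0$ with $u=(v_i,s_i)\in D$ and $\tau\ge0$. Then $\tau=0$, since otherwise $(u+Nz)/\tau$ would show that $u'$ is extendable. Hence $u+Nz\in C\cap\ker R$, and the definition of $J$ gives $s_i=0$ on $V^\pm\setminus J$. So the zeros of the linear map $(u,\tau)\mapsto Ru+\tau q$ in the cone $D\times[0,\infty)$ form exactly the linear subspace
$$\{(u,0):\ Ru=0,\ \ s_i=0\text{ on }V^=\cup(V^\pm\setminus J)\}.$$

Apply $(\ast)$ to this map and this cone, with $\ell(u,\tau)=\tau$. It gives a stress $\omega$ with
$$\tau\le\omega\cdot(Ru+\tau q)\qquad\text{for all }u\in D,\ \tau\ge0 .$$
Taking $(u,\tau)=(0,1)$ gives $\omega\cdot q\ge1$. Taking $\tau=0$ and the velocities of Step 3 gives $F_i=0$ for all $i$, together with $\omega_i=0$ on $V^0$, $\omega_i\le0$ on $V^+$, and $\omega_i\ge0$ on $V^-$. Thus $\omega$ blocks $u'$. ∎
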